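# Sharp Limits on the Surface Voltage of a-Si:H Photoreceptor Devices with an Arbitrary Trap Distribution

Claude

*Autonomous unpublished manuscript*

## Abstract

The largest surface voltage that a photoreceptor can discharge in a given time is bounded from both sides, with full space charge and an arbitrary distribution of trap capture and release rates. Let F₀ be the charging field and ℓ(t) the small-signal drift length of a hole. For η ≤ 1/(2e) ≈ 18%, the largest voltage that light can reduce to a fraction η in time t lies between κ(η)F₀ℓ and 2ηF₀ℓ. The function κ is explicit, with κ(0.1) ≈ 0.069. The voltage swing of a thick layer lies between ½F₀ℓ and (ln 2)F₀ℓ. None of the four constants can be improved. The classical solutions for no traps and for permanent traps are thereby shown to be the extremes among all multiple-trapping materials, including dispersive ones such as a-Si:H. The work is theoretical, and no new device is reported.

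## 1. INTRODUCTION

Hydrogenated amorphous silicon (a-Si:H) is used in solar cells, thin-film transistors and the photoreceptors of copiers and printers. A photoreceptor has a photo-conductive layer (PCL) between a top passivation layer (TPL) and a bottom blocking layer (BBL). It must accept a high surface voltage in the dark and lose it within the process time after exposure.

Darsikin et al. [1] obtained 110 V and 120 V with a 0.6 µm PCL between a-SiC:H layers, and described the decay as roughly exponential. Thick devices accept much more: Hudgens and Johncock [2] reported about 1100 V on 28 µm. At a given field the voltage grows with thickness, but a layer that is too thick cannot be discharged in time.

This limit is known exactly in two cases. Batra, Kanazawa and Seki, and also Wintle, solved the space-charge-limited discharge without traps [3]. For permanent traps, Warter estimated the residual voltage [4], Kanazawa and Batra obtained it exactly [5], and Kasap et al. included trap filling [6].

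Holes in a-Si:H belong to neither case, because they are released from band-tail states over many decades of time [7]. Multiple trapping with an arbitrary trap distribution has been solved for small signals [8]. For a full discharge, the treatments known to the author use particular trap models [9] or approximations for strong dispersion [10].

In this study, optimal bounds on the full discharge are proved for all trap distributions at once. Their only transport input is the drift length at the process time, which is the quantity determined by small-signal time-of-flight measurements.

## 2. MODEL AND METHOD

### 2.1 Discharge equations

The PCL is homogeneous and occupies 0 < x < L. It initially has a uniform field F₀ and no excess holes, so its voltage is V₀ = F₀L. Light absorbed at x = 0 injects holes of constant band mobility μ. Diffusion and dark currents are neglected, and the traps are far from full. In open circuit the field F, free density p and trapped densities pᵢ satisfy

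$$\varepsilon F_t+q\mu pF=0,\qquad \varepsilon F_x=q\Big(p+\sum_i p_i\Big),\qquad \partial_t p_i=c_ip-r_ip_i. \tag{1}$$

The capture rates cᵢ ≥ 0 and release rates rᵢ ≥ 0 are arbitrary constants with Σcᵢ < ∞. The sums may be integrals over a continuous distribution.

Put

$$y=F/F_0=e^{-u},\qquad v=\mu F_0,\qquad g(t)=\sum_i c_ie^{-r_it}.$$

The first equation of (1) gives p = εuₜ/(qμ), a substitution familiar from the permanent-trap problem [5]. The third gives Σpᵢ = g∗p, where ∗ is convolution on [0,t]. The second then becomes

$$\partial_x e^{-u}=\mathcal Du,\qquad \mathcal Df:=\frac{f'+g*f'}{v},\qquad u(x,0)=0. \tag{2}$$

An *exposure* is any nondecreasing Lipschitz boundary value u(0,t) starting from zero. This covers every light waveform and field-dependent quantum efficiency that keeps p bounded. A *saturating flash* is the limit of exposures with u(0,t₁) ≥ u₁, as t₁ → 0 and u₁ → ∞. Equations are understood almost everywhere.

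### 2.2 Drift length

In a small packet of holes, the free fraction θ obeys θ + g∗θ = 1. The mean displacement at field F₀ is ℓ(t) = v∫₀ᵗθ ds. Therefore, for Lipschitz f with f(0) = 0,

$$\mathcal D\ell=1,\qquad f=\ell'*\mathcal Df. \tag{3}$$

The Laplace transform of θ is the reciprocal of s + Σcᵢs/(s+rᵢ), which is a complete Bernstein function. The reciprocal of such a function is a Stieltjes function [11]. Hence θ is a positive mixture of exponentials e^(−rt) with r ≥ 0, and **ℓ is strictly increasing and concave**.

Integration by parts gives

$$v\,\mathcal Df(t)=f'(t)+g(t)f(t)+\int_0^t[f(t)-f(s)]\,|g'(t-s)|\,ds. \tag{4}$$

Taking f = ℓ shows that

$$a(t):=g(t)\ell(t)/v$$

lies in [0,1].

### 2.3 Three lemmas

The first two lemmas adapt the convexity and L¹-contraction arguments used for equations with memory [12,13].

**Lemma 1.** *Let f be Lipschitz and nondecreasing, let G be Lipschitz, and let f(0) = G(0) = 0. Suppose all chord slopes [G(f(t)) − G(ζ)]/[f(t) − ζ] with 0 ≤ ζ < f(t) lie in [m,M]. Then m𝒟f ≤ 𝒟G(f) ≤ M𝒟f at time t.*

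*Proof.* Every contribution to (4) is nonnegative. Replacing f by G(f) multiplies each one by a chord slope or a limit of chord slopes. ∎

Call a Lipschitz function u with u(x,0) = 0 a *subsolution* if ∂ₓe⁻ᵘ ≥ 𝒟u, and a *supersolution* if the reverse holds.

**Lemma 2.** *If u is a subsolution, ū is a supersolution, and u ≤ ū at x = 0 for t ≤ T, then u ≤ ū for all x and t ≤ T.*

*Proof.* Let φ = u − ū. Formula (4) gives 1_{φ>0}𝒟φ ≥ 𝒟φ₊, so

$$\partial_x(e^{-\bar u}-e^{-u})_+\le-\mathcal D\varphi_+ .$$

Also v∫₀ᵀ𝒟φ₊ dt = φ₊(T) + (g∗φ₊)(T) ≥ 0. Thus the time integral of (e^(−ū) − e^(−u))₊ is nonincreasing in x. It vanishes at x = 0, and hence everywhere. ∎

**Lemma 3.** *Every exposure gives a unique Lipschitz solution of (2), and uₜ ≥ 0.*

*Proof.* Uniqueness follows from Lemma 2. Let u⁽⁰⁾ be the exposure, with Lipschitz constant P. For a step δ > 0, solve successively

$$\delta\,\mathcal Du^{(n)}=y_n-y_{n-1},\qquad y_n=e^{-u^{(n)}},\qquad u^{(n)}(0)=0.$$

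By (3) these are Volterra equations, solvable as long as they stay bounded. The derivative ψₙ = du⁽ⁿ⁾/dt starts from zero and satisfies

$$\psi_n'+[g(0)+vy_n/\delta]\psi_n-|g'|*\psi_n=vy_{n-1}\psi_{n-1}/\delta .$$

By an integrating factor and iteration, this linear equation has a nonnegative solution whenever its source and initial value are nonnegative.

Suppose 0 ≤ ψₙ₋₁ ≤ P. Then ψₙ ≥ 0, and so yₙ ≥ yₙ₋₁. The function P − ψₙ solves the same linear equation with source gP + v(yₙP − yₙ₋₁ψₙ₋₁)/δ ≥ 0. Thus 0 ≤ ψₙ ≤ P for all n.

It follows that u⁽ⁿ⁾ and (yₙ − yₙ₋₁)/δ are uniformly bounded on [0,T]. The interpolants at x = nδ are therefore uniformly Lipschitz, and a subsequence converges uniformly as δ → 0. Since 𝒟 is linear, the limit solves (2). ∎

Any fixed exposure, delayed by t₁, eventually lies below the exposures defining a flash on [0,T]. By Lemma 2 the flash limit therefore exists and equals the supremum of u over all exposures.

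## 3. RESULTS AND DISCUSSIONS

Let E₁(U) = ∫_U^∞ e⁻ˢ ds/s be the exponential integral. Define increasing functions Φ and R, both vanishing at zero, by

$$\Phi(\xi)=e^{-U},\qquad R(\xi)=\frac1\xi\int_0^\xi\Phi=\frac{E_1(2U)}{E_1(U)},\qquad\text{where }E_1(U)=\xi .$$

Let κ be the inverse of R. The function Φ is the final field profile for permanent traps, and R is the corresponding residual-voltage curve [5].

### 3.1 Field in the photo-conductive layer

**Theorem 1.** *Let ξ = x/ℓ(t). The following hold for every trap distribution.*

*(a) For every exposure, y ≥ Φ(aξ). Moreover y ≥ ξ for ξ ≤ 1/e, and y ≥ exp[−1/(eξ)] for ξ ≥ 1/e.*

*(b) Suppose u(0,t₁) ≥ u₁ and t > t₁. If ξ₁ := E₁(u₁) + x/ℓ(t−t₁) ≤ 1/6, then y ≤ Φ(ξ₁).*

*In particular, after a saturating flash,*

$$\frac{x}{\ell(t)}\le\frac{F(x,t)}{F_0}\le\Phi\!\left(\frac{x}{\ell(t)}\right)\qquad\text{for }x<\ell(t)/6. \tag{5}$$

The proof uses comparison functions B(z), where z = ℓ(t)/X and X = x + x₀ with x₀ > 0. They satisfy

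$$\partial_xe^{-B}=zB'e^{-B}/X,\qquad \mathcal Dz=1/X. \tag{6}$$

*Proof of (a).* Since uₜ ≥ 0, equations (2) and (4) give yₓ ≥ g(t)u/v. Where u > 0 this says ∂ₓE₁(u) ≥ g(t)/v. Hence E₁(u) ≥ aξ, which is the first bound.

Next take B = z/e for z ≤ e and B = ln z for z ≥ e. This function is concave, so Lemma 1 gives 𝒟B ≥ B′/X. Also ze⁻ᴮ ≤ 1. By (6), B is a supersolution.

At x = 0, concavity gives B(ℓ(s)/x₀) ≥ (s/t)B(ℓ(t)/x₀) for s ≤ t. This dominates any given Lipschitz exposure once x₀ is small. Apply Lemma 2 and let x₀ → 0. ∎

Part (b) needs a subsolution that works for every g and agrees exactly with the permanent-trap profile near the surface. From now on let B = 0 on [0,1], and define it for z > 1 by

$$E_1(B(z))=\Lambda(z):=\begin{cases}\dfrac16+\ln\dfrac{5z}{6(z-1)},&1<z\le6,\\[2mm] 1/z,&z\ge6.\end{cases}$$

Since E₁(B) = −ln B + O(1) near zero, B(z) = O(z−1) as z ↓ 1. Differentiation gives

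$$zB'e^{-B}=\frac{B}{z-1}\quad(1<z<6),\qquad zB'e^{-B}=\frac Bz\quad(z>6), \tag{7}$$

so B is Lipschitz.

**Lemma 4.** *B is concave on [1,∞). For z > 6,*

$$zB'<B\qquad\text{and}\qquad I(z):=\int_0^zB(\zeta)\,d\zeta-\tfrac12zB(z)>0 .$$

*Proof.* Because E₁ is decreasing, its tabulated values [14] give the bounds in Table 1.

Table 1. Bounds on the comparison function B

| z | Λ(z) | Tabulated value | Consequence |
|---|---|---|---|
| 2 | 0.67749 | E₁(0.40) = 0.70238 | B > 0.40 |
| 3 | 0.38981 | E₁(0.67) = 0.39585 | B > 0.67 |
| 4 | 0.27203 | E₁(0.87) = 0.27418 | B > 0.87 |
| 5 | 0.20749 | E₁(1.00) = 0.21938 | B > 1.00 |
| 6 | 0.16667 | E₁(1.17) = 0.16615 | B < 1.17 |

Put A = (1+B)eᴮ. On (1,6), equation (7) gives

$$B''/B'=\frac{A-(2z-1)}{z(z-1)}.$$

By the definition of B, the condition A ≤ 2z − 1 is equivalent to

$$K(B):=\ln\frac{A+1}{A-1}-E_1(B)\ \ge\ \ln\frac65-\frac16 .$$

The inequality K′ ≤ 0 is equivalent to (B² + 2B − 1)e²ᴮ + 1 ≥ 0. This holds because the left side vanishes at B = 0 and has derivative 2B(B+3)e²ᴮ. It is therefore enough to check A ≤ 2z − 1 at z = 6. There A < 2.17 exp(1.17) < 11.

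For z > 6 we have B > 1 and z = 1/E₁(B) > Beᴮ. Hence

$$B''/B'=(A-2z)/z^2<0,\qquad zB'/B=e^B/z<1 .$$

By (7) the slope drops at z = 6, so B is concave on all of [1,∞).

The trapezoid rule underestimates the integral of a concave function. Thus

$$I(6)\ge B(2)+B(3)+B(4)+B(5)-\tfrac52B(6)>2.94-2.925>0 .$$

Finally I′ = (B − zB′)/2 > 0 for z > 6. ∎

*Proof of Theorem 1(b).* We first show that B(ℓ(t)/X) is a subsolution. For z < 1 both sides of (2) vanish. For 1 < z < 6, concavity shows that every chord ending at z has slope at most B/(z−1). Lemma 1, (6) and (7) then give the required inequality.

For z > 6, fix x and t and put H(ζ) = B(ζ) − ζB(z)/z. This function is negative on (0,1] and concave on [1,z], with H(z) = 0 and H′(z) < 0. It therefore changes sign exactly once in (0,z), from negative to positive, at a point ζ*.

Apply (4) to s ↦ H(ℓ(s)/X) and substitute ζ = ℓ(s)/X:

$$v\left[\mathcal DB-\frac{B(z)}{zX}\right]=H'(z)\frac{\ell'(t)}X-\int_0^zH(\zeta)\,\omega(\zeta)\,d\zeta,\qquad \omega=\frac{X\,|g'(t-s)|}{\ell'(s)} .$$

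Both |g′| and ℓ′ are nonincreasing, so ω is nondecreasing in ζ. Consequently

$$\int_0^zH\omega\,d\zeta\ \ge\ \omega(\zeta^*)\int_0^zH\,d\zeta=\omega(\zeta^*)I(z)\ \ge\ 0 .$$

Hence 𝒟B ≤ B/(zX) = ∂ₓe⁻ᴮ, as required.

Now delay this subsolution by t₁, an operation that commutes with 𝒟, and choose x₀ = E₁(u₁)ℓ(t−t₁). At x = 0 the delayed function is zero until t₁. From then until time t it is at most B(1/E₁(u₁)) = u₁. It thus lies below the exposure, and Lemma 2 gives u(x,t) ≥ B(1/ξ₁) = −ln Φ(ξ₁). ∎

### 3.2 Maximum surface voltage

Let V(t) = ∫₀ᴸF dx. At fixed F₀, let V_max(η,t) be the supremum of V₀ = F₀L over the thicknesses for which a saturating flash gives V(t) ≤ ηV₀. No other exposure discharges the layer further.

**Theorem 2.** *For every trap distribution and 0 < η ≤ 1/(2e),*

$$\boxed{\ \kappa(\eta)\ \le\ \frac{V_{\max}(\eta,t)}{F_0\,\ell(t)}\ \le\ \min\Big\{2\eta,\ \frac{\kappa(\eta)}{a(t)}\Big\}\ } \tag{8}$$

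*where κ/0 = ∞. The constants κ(η) and 2η are the best possible.*

*Proof.* Put λ = L/ℓ(t). Then V/V₀ is the mean of y over 0 < ξ < λ.

The first bound of Theorem 1(a) gives V/V₀ ≥ R(aλ). The mean of the second bound is strictly increasing in λ and equals λ/2 for λ ≤ 1/e. Hence V ≤ ηV₀ forces aλ ≤ κ(η) and λ ≤ 2η.

Conversely, Table 1 and [14] give R(1/6) > 6E₁(2.34) > 0.1848 > 1/(2e). Thus κ(η) < 1/6. For λ = κ(η), inequality (5) gives V/V₀ ≤ R(λ) = η.

Without traps, ℓ = vt and y = min{1, (x+x₀)/(vt)} solves (2). Letting x₀ → 0 gives the flash solution y = min{1,ξ} of [3], which attains 2η.

For permanent traps with lifetime τ, we have g = 1/τ and a = 1 − exp(−t/τ). As t/τ → ∞, both sides of (8) tend to κ(η). ∎

An exponential band tail with dispersion parameter 0 < α < 1 has g(t) ~ Ct^(−α) at long times. The Laplace transform of (3) and Karamata's Tauberian theorem then give

$$\ell(t)\sim\frac{v\,t^\alpha}{C\,\Gamma(1-\alpha)\Gamma(1+\alpha)},\qquad a(t)\to\frac{\sin\pi\alpha}{\pi\alpha}.$$

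For α = ½, which is close to the room-temperature value for holes in a-Si:H [7], inequality (8) fixes V_max at long times within a factor π/2. Table 2 lists the limits.

Table 2. Limits on V_max/(F₀ℓ), rounded

| Residual fraction η | Lower limit, all traps | Upper limit, α = ½ tail at long times | Upper limit, all traps |
|---|---|---|---|
| 0.05 | 0.028 | 0.043 | 0.10 |
| 0.10 | 0.069 | 0.109 | 0.20 |
| 0.15 | 0.122 | 0.192 | 0.30 |

A discharge to 10% is thus impossible if ℓ < 5L, and a saturating flash always achieves it if ℓ ≥ 14.5L. As an example take F₀ = 40 V/µm, close to the field reached in [2]. A 2000 V layer then has L = 50 µm. A drift length of 250 µm within the process time is necessary, and 725 µm is sufficient.

### 3.3 Maximum voltage swing

A thicker layer can still give a useful swing ΔV = V₀ − V(t), even though it discharges only partly. This swing also has a sharp limit.

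**Theorem 3.** *For every trap distribution, thickness and exposure, ΔV ≤ (ln 2)F₀ℓ(t). After a saturating flash, ΔV ≥ ½y(L,t)²F₀ℓ(t). Hence, for a flash and L/ℓ → ∞,*

$$\tfrac12\ \le\ \frac{\Delta V}{F_0\,\ell(t)}\ \le\ \ln2, \tag{9}$$

*and both constants are the best possible.*

*Proof.* The chord slopes of G(u) = 1 − e⁻ᵘ that occur in Lemma 1 lie between e⁻ᵘ and G(u)/u. With (2) this gives

$$y\,y_x\ \le\ \mathcal D(1-y)\ \le\ \frac{1-y}{\ln(1/y)}\,y_x .$$

Integrating over the layer,

$$\tfrac12\big[y(L,t)^2-y(0,t)^2\big]\ \le\ \mathcal D\frac{\Delta V}{F_0}\ \le\ \int_0^1\frac{1-y}{\ln(1/y)}\,dy=\ln2 .$$

Convolve with ℓ′ > 0 and use (3). The upper bound follows at once. For the lower bound, y(L,s) ≥ y(L,t) for s ≤ t, and ℓ′∗y(0,·)² tends to zero in the flash limit. Theorem 1(a) gives y(L,t) → 1 as L/ℓ → ∞.

The trap-free profile attains ½. For the other constant, integrating (2) gives 𝒟∫₀ᴸu dx = y(L,t) − y(0,t). By (3), ∫₀ᴸu dx ≥ y(L,t)ℓ − o(1) in the flash limit. Since u − G(u) is increasing in u, the bound y ≥ Φ(aξ) gives

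$$\int_0^L[u-G(u)]\,dx\le\frac\ell a\int_0^\infty[U-G(U)]\frac{e^{-U}}U\,dU=\frac\ell a(1-\ln2).$$

Subtraction yields ΔV/(F₀ℓ) ≥ y(L,t) − (1 − ln 2)/a. For permanent traps this tends to ln 2 as t/τ and L/ℓ tend to infinity. ∎

The swing of a thick layer is therefore (0.6 ± 0.1)F₀ℓ(t) at every time, whatever the trap distribution.

### 3.4 Decay law and range of validity

For L ≤ ℓ/e, Theorem 1(a) and ℓ ≤ vt give

$$V(t)\ \ge\ \frac{F_0L^2}{2\ell(t)}\ \ge\ \frac{L^2}{2\mu t}.$$

Warter's estimate L²/(2μτ) [4] is thus a rigorous lower bound for all trap distributions once μτ is replaced by ℓ/F₀. If ℓ never reaches eL, Theorem 1(a) keeps V above a positive constant. In either case, carriers injected at the surface cannot give an exponential decay at long times. A lasting exponential decay, as suggested in [1], needs another mechanism, such as bulk photogeneration or leakage.

The TPL and BBL do not enter (2), provided they block injection and do not return holes to the PCL. Let their thicknesses be d_T, d_B and their permittivities ε_T, ε_B. If their electric displacement stays between 0 and εF₀, they add between 0 and εF₀(d_T/ε_T + d_B/ε_B) to the surface voltage.

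Trap filling can only reduce Σpᵢ below g∗p, which makes u a supersolution of (2). Theorem 1(b), and with it the guaranteed discharge in Theorem 2, therefore also holds for saturable traps. The other bounds are proved only for traps far from full.

The field F₀ is an input, set in practice by the blocking layers and by breakdown. Dark decay, bulk absorption and field-dependent transport rates are not treated. The results are limits within model (1), and they are not a claim of a measured voltage record.

## 4. CONCLUSIONS

For every multiple-trapping material described by (1), the largest surface voltage that can be discharged to a fraction η ≤ 1/(2e) lies between κ(η)F₀ℓ and 2ηF₀ℓ. At equal drift length, permanent traps are the worst case and trap-free transport is the best. The voltage swing never exceeds (ln 2)F₀ℓ, and a thick layer reaches at least ½F₀ℓ after a saturating flash. All four constants are optimal, so no narrower limits can be deduced from the drift length alone.

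## REFERENCES

[1] Darsikin, Jasruddin D. M., H. Saragih, D. Rusdiana, Sukirno, T. Winata and M. Barmawi, "Application a-Si:H and Its Alloys for Photoreceptor Devices," arXiv (July 2001).

[2] S. J. Hudgens and A. G. Johncock, "High Deposition Rate Amorphous Silicon Alloy Xerographic Photoreceptor," MRS Proceedings (1985).

[3] I. P. Batra, K. K. Kanazawa and H. Seki, J. Appl. Phys. 41, 3416 (1970); H. J. Wintle, J. Appl. Phys. 41, 4004 (1970).

[4] P. J. Warter, Appl. Opt. Suppl. 3, 65 (1969).

[5] K. K. Kanazawa and I. P. Batra, "Deep-Trapping Kinetics," J. Appl. Phys. 43, 1845 (1972).

[6] S. O. Kasap et al., Phys. Rev. B 43, 6691 (1991).

[7] T. Tiedje, J. M. Cebulka, D. L. Morel and B. Abeles, Phys. Rev. Lett. 46, 1425 (1981).

[8] F. W. Schmidlin, Phys. Rev. B 16, 2362 (1977); J. Noolandi, Phys. Rev. B 16, 4466 (1977).

[9] P. W. Chudleigh, J. Appl. Phys. 48, 4591 (1977); H. von Berlepsch, J. Phys. D 18, 1155 (1985).

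[10] V. I. Arkhipov, J. A. Popova and A. I. Rudenko, "Space-Charge Perturbed Dispersive Transport in Disordered Dielectrics," J. Electrostatics (1986).

[11] R. L. Schilling, R. Song and Z. Vondraček, *Bernstein Functions*, 2nd ed. (De Gruyter, 2012), Theorem 7.3.

[12] B. Cockburn, G. Gripenberg and S.-O. Londen, J. Differential Equations 128, 206 (1996).

[13] V. Vergara and R. Zacher, SIAM J. Math. Anal. 47, 210 (2015), arXiv:1310.0209.

[14] M. Abramowitz and I. A. Stegun, *Handbook of Mathematical Functions* (1964), Chapter 5.
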